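\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\linspan}{\mathop{\mathrm{span}}}
\newcommand{\HCol}{\ensuremath{H}\textnormal{\textsc{-Coloring}}}
\newcommand{\qCol}{\ensuremath{q}\textnormal{\textsc{-Coloring}}}
\newcommand{\OD}{\ensuremath{d}\textnormal{\textsc{-Ortho-Dim}}\ensuremath{_{\F}}}

\begin{document}

\title{{\bf Kernelization for $H$-Coloring via Rainbow Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $\HCol$ problem, one has to decide whether an input graph has a homomorphism to a fixed graph $H$. Berkman and Haviv proved that if $H$ has a faithful $d$-dimensional independent representation over a computationally efficient field, then the problem, parameterized by the vertex cover number $k$, has a kernel with $O(k^{d-1})$ vertices and bit-size $O(k^{d-1} \cdot \log k)$. Their proof normalizes the representation over an extension field and sparsifies a system of determinant polynomials.

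We give a short proof of this theorem that uses no polynomials, determinants, or field extensions. The kernel computes a row basis of an inclusion matrix modulo $2$. It depends on $d$ alone, so the theorem holds over every field and for infinite graphs $H$. The analysis also extends to a purely combinatorial condition on $H$, which covers Kneser graphs and graphs with an excluded complete bipartite subgraph.
\end{abstract}

\section{Introduction}

A {\em homomorphism} from a graph $G$ to a graph $H$ is a map between their vertex sets that sends edges to edges. Deciding whether an input graph has a homomorphism to a fixed graph $H$ is the $\HCol$ problem. For finite simple graphs $H$, Hell and Ne\v{s}et\v{r}il~\cite{HellN90} showed that it is tractable when $H$ is bipartite and $\mathsf{NP}$-hard otherwise. We consider instances that come with a vertex cover of size $k$, and ask how small an equivalent instance, or {\em kernel}, can be produced in polynomial time.

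The basic example is $\qCol$, where $H$ is the complete graph on $q \geq 3$ vertices. Jansen and Kratsch~\cite{JansenK13} gave a kernel with $O(k^q)$ vertices, which records the small subsets of the cover that have a common neighbor outside it. Jansen and Pieterse~\cite{JansenP19} lowered the exponent to $q-1$ using low-degree polynomials, and obtained the exponent $\Delta(H)$, the maximum degree, for general $H$. Another example is the $\OD$ problem, which asks whether the vertices of a graph can be assigned non-self-orthogonal vectors of $\F^d$ so that adjacent vertices get orthogonal vectors. For $d \geq 3$, Haviv and Rabinovich~\cite{HavivR24} obtained the exponent $d$ over every field and $d-1$ over the reals. They also showed that no exponent below $d-1$ is possible unless $\mathsf{NP} \subseteq \mathsf{coNP/poly}$.

Berkman and Haviv~\cite{BerkmanH25} introduced {\em faithful independent representations} (see Definition~\ref{def:IR}) and proved that such a representation of $H$ in dimension $d$ yields the exponent $d-1$. This theorem, their {\em algebraic kernel}, implies the above bounds of Jansen and Pieterse and settles the exponent of $\OD$ over finite fields. It is the subject of the present paper.

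\subsection{Our Contribution}

We give a simple, self-contained proof of the following statement.

\begin{theorem}\label{thm:main}
Let $d$ be a positive integer, let $\F$ be any field, and let $H$ be a graph with a faithful $d$-dimensional independent representation over $\F$. Then $\HCol$, parameterized by the vertex cover number $k$, has a kernel with $O(k^{d-1})$ vertices and bit-size $O(k^{d-1} \cdot \log k)$.
\end{theorem}

\noindent
This contains Theorem~1.2 of~\cite{BerkmanH25} and its full form, Theorem~3.11 there, in which $H$ is finite and $\F$ is required to support polynomial-time Gaussian elimination. We need neither assumption.

\subsubsection*{The Proof}

The proof in~\cite{BerkmanH25} first reduces to instances whose vertices outside the cover have degree at most $d$ (Lemmas~3.2 and~3.6 there). It then passes to a large extension field and shows, by a probabilistic argument, that all vectors of the representation can be given first entry $1$ (Lemmas~3.7 and~3.8). Linear dependence of $d$ vectors is then expressed by a symbolic determinant of degree $d-1$, and the kernel keeps a basis of these polynomials over the extension field.

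We replace this by one observation. Fix a basis of $\F^d$, and color each nonzero vector by the position of its last nonzero coordinate in that basis. The basis is then {\em rainbow}, meaning that it receives all $d$ colors, and every rainbow set is again a basis. It therefore suffices to preserve the existence of a rainbow set under every coloring of the cover with $d$ colors. This task involves neither $H$ nor $\F$, and a parity count solves it. The coloring is chosen only in the analysis, after a homomorphism of the kernel has been fixed.

The ingredients have a history. The graph we output has the form introduced in~\cite{JansenK13} and used in~\cite{HavivR24,BerkmanH25}, and the way we apply faithfulness follows~\cite{BerkmanH25}. Our sparsification step, Lemma~\ref{lemma:rainbow}, is known in substance. It is an algorithmic form of Lov\'asz's bound on hypergraph forests~\cite{Lovasz79} (see also~\cite{Parekh03}), with a slightly weaker count. Its parity argument is the one from Sperner's lemma, and it underlies the coloring polynomial of~\cite{JansenP19}. Related polynomials are used for list homomorphisms by Piecyk, Pieterse, Rz\k{a}\.{z}ewski, and Wahlstr\"om~\cite{PiecykPRW25}, and for rainbow-free colorings by Haviv~\cite{Haviv26}. Colorings whose rainbow sets are independent are standard in matroid theory (see, e.g.,~\cite{BercziS20}). Our contribution is to notice that this coloring reduces Theorem~\ref{thm:main} to the rainbow lemma.

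\subsubsection*{Further Consequences}

The same algorithm remains correct under a weaker hypothesis that mentions no vectors. A {\em semi-ladder} of length $n$ in $H$ is a sequence of pairs of vertices $(a_1,b_1), \ldots, (a_n,b_n)$ such that $a_j$ is adjacent to $b_i$ whenever $j<i$, while $a_i$ is not adjacent to $b_i$ for any $i$. Here $a_i=b_i$ is allowed. The notion is taken from~\cite{FabianskiPST19}.

\begin{theorem}\label{thm:ladder}
Let $d \geq 3$, and let $H$ be a graph with no semi-ladder of length $d+1$. Then $\HCol$, parameterized by the vertex cover number $k$, has a kernel with $O(k^{d-1})$ vertices and bit-size $O(k^{d-1} \cdot \log k)$.
\end{theorem}

\noindent
This recovers the $\Delta(H)$ bound of~\cite{JansenP19} and the bound for Kneser graphs of~\cite{BerkmanH25} without constructing any representation. It also gives a near-quadratic kernel whenever $H$ has no $4$-cycle.

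\subsection{Outline}

Section~\ref{sec:pre} contains the definitions, and Section~\ref{sec:kernel} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:app}, which is not needed for that proof, establishes Theorem~\ref{thm:ladder} and treats concrete target graphs. Section~\ref{sec:conclude} closes with two questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Graphs and Representations}

All graphs are simple, so no vertex is adjacent to itself. Input graphs are finite, whereas the target $H$ may be infinite. We write $N_G(v)$ for the neighborhood of $v$ in $G$, $G[X]$ for the subgraph induced by $X$, and $[d]$ for $\{1,\ldots,d\}$. A graph is {\em $H$-colorable} if it has a homomorphism to $H$.

\begin{definition}[\cite{BerkmanH25}]\label{def:IR}
Assign a vector $x_a \in \F^d$ to every vertex $a$ of a graph $H$, and for each vertex $b$ put $W_b = \linspan\{x_a \mid a \in N_H(b)\}$. The assignment is a {\em faithful $d$-dimensional independent representation} of $H$ over $\F$ if, for all vertices $a$ and $b$, not necessarily distinct,
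\[ x_a \in W_b \quad \Longleftrightarrow \quad a \text{ and } b \text{ are adjacent in } H. \]
\end{definition}

\noindent
The case $a=b$ is the independence condition $x_b \notin W_b$. It shows that $x_b \neq 0$ and $W_b \neq \F^d$ for every vertex $b$.

\subsection{Parameterized Complexity}

An instance of $\HCol$ parameterized by the vertex cover number is a graph $G=(V,E)$ with a set $X \subseteq V$ that meets every edge. The parameter is $k=|X|$. A {\em kernel} is a polynomial-time algorithm that maps each instance to an instance with the same answer whose encoding length, the {\em bit-size}, is bounded by a computable function of $k$. The integer $d$ is a constant throughout.

\section{The Kernel}\label{sec:kernel}

\subsection{Rainbow Sets}

Given a coloring $c: X \to [d]$, call a $d$-subset $S$ of $X$ {\em rainbow} if $c(S)=[d]$.

\begin{lemma}\label{lemma:rainbow}
Let $d \geq 2$. Given a family $\calF$ of $d$-subsets of a $k$-set $X$, one can find in polynomial time a subfamily $\calB$ of at most $\binom{k}{d-1}$ sets with the following property. For every coloring $c:X \to [d]$, if $\calF$ contains a rainbow set, then so does $\calB$.
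\end{lemma}

\begin{proof}
Let $M$ be the matrix over $\F_2$ with a row for each $S \in \calF$ and a column for each $(d-1)$-subset $T$ of $X$, where $M_{S,T}=1$ if and only if $T \subseteq S$. Use Gaussian elimination to find a family $\calB \subseteq \calF$ whose rows form a basis of the row space. Then $|\calB| \leq \binom{k}{d-1}$.

Given $c$, let $z$ be the indicator vector of the columns $T$ with $c(T)=[d-1]$. A set $S \in \calF$ contains exactly one such $T$ if $c(S)=[d]$, exactly two if $c(S)=[d-1]$, and none otherwise. Hence $(Mz)_S=1$ if and only if $S$ is rainbow. If $\calB$ has no rainbow set, then $z$ is orthogonal to a basis of the row space, so $Mz=0$, and $\calF$ has no rainbow set either.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

Let $d \geq 3$. On input $G=(V,E)$ with a vertex cover $X$ of size $k$, proceed as follows.
\begin{enumerate}
  \item List the sets $S \subseteq X$ of size at most $d$, the empty set included, that lie in $N_G(v)$ for some $v \in V \setminus X$. Let $\calF$ consist of those of size $d$, and let $\calS$ consist of the smaller ones.
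  \item Compute $\calB \subseteq \calF$ by Lemma~\ref{lemma:rainbow}.
  \item Return $(G',X)$, where $G'$ is $G[X]$ together with a new vertex $v_S$ with neighborhood $S$ for each $S \in \calS \cup \calB$.
\end{enumerate}
The algorithm runs in polynomial time, and $X$ is a vertex cover of $G'$. There are $O(k^{d-1})$ new vertices, each described by at most $d$ elements of $X$. Thus $G'$ has $O(k^{d-1})$ vertices and, as $d \geq 3$, can be encoded in $\binom{k}{2}+O(k^{d-1} \cdot \log k) = O(k^{d-1} \cdot \log k)$ bits.

Fixing $X$ and sending each $v_S$ to a vertex $v \in V \setminus X$ with $S \subseteq N_G(v)$ gives a homomorphism from $G'$ to $G$. So if $G$ is $H$-colorable, then so is $G'$. It remains to prove the converse.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x_a)$ and $(W_b)$ be as in Definition~\ref{def:IR}, and assume first that $d \geq 3$. Let $f$ be a homomorphism from $G'$ to $H$, and write $y_u = x_{f(u)}$ for $u \in X$. Since $v_S$ is adjacent to all of $S$,
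\begin{equation}\label{eq:span}
\linspan\{y_u \mid u \in S\} \subseteq W_{f(v_S)} \neq \F^d \qquad \text{for every } S \in \calS \cup \calB.
\end{equation}
Fix $v \in V \setminus X$. Choose $S=\{u_1,\ldots,u_s\} \subseteq N_G(v)$ so that $y_{u_1},\ldots,y_{u_s}$ is a basis of $\linspan\{y_u \mid u \in N_G(v)\}$.

Suppose that $s=d$, so $S \in \calF$ and $y_{u_1},\ldots,y_{u_d}$ is a basis of $\F^d$. Color each $u \in X$ by the position of the last nonzero coordinate of $y_u$ in this basis. Then $u_i$ has color $i$, so $S$ is rainbow, and by Lemma~\ref{lemma:rainbow} some $R \in \calB$ is rainbow too. The vectors $y_u$ with $u \in R$ have their last nonzero coordinates in $d$ distinct positions, so they span $\F^d$. This contradicts~\eqref{eq:span}.

Hence $s<d$ and $S \in \calS$. By~\eqref{eq:span}, $W_{f(v_S)}$ contains $y_u$ for every $u \in N_G(v)$, and by faithfulness, $f(v_S)$ is adjacent to $f(u)$ for every such $u$. Map $v$ to $f(v_S)$. As $V \setminus X$ spans no edge, doing so for every $v$ extends $f|_X$ to a homomorphism from $G$ to $H$.

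Finally, let $d \leq 2$. Each $W_b$ has dimension at most $1$, so vertices with a common neighbor have proportional vectors. On an odd cycle $a_0,a_1,\ldots,a_{2m}$ of $H$, the vector $x_{a_0}$ would then be a multiple of $x_{a_{2m}} \in W_{a_0}$, which is impossible. So $H$ is bipartite, the problem is solvable in polynomial time, and it has a kernel of constant size.
\end{proof}

\section{Kernel Bounds for Further Target Graphs}\label{sec:app}

\subsection{Semi-ladders}

In a semi-ladder of a graph with a faithful independent representation, $W_{b_i}$ contains $x_{a_1},\ldots,x_{a_{i-1}}$ but not $x_{a_i}$. The vectors $x_{a_i}$ are therefore linearly independent, and the length is at most the dimension. We now show that this bound on the length is all that the algorithm needs.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Run the algorithm of Section~\ref{sec:alg}, and let $f$ be a homomorphism from $G'$ to $H$. It suffices to show that $f(N_G(v))$ has a common neighbor for every $v \in V \setminus X$. Suppose that this fails for some $v$. We choose $b_i \in V(H)$ and $u_i \in N_G(v)$ for $i=1,\ldots,d$ in turn. The set $S=\{u_1,\ldots,u_{i-1}\}$ belongs to $\calS$, so $b_i=f(v_S)$ is adjacent to $f(u_1),\ldots,f(u_{i-1})$. By our assumption on $v$, we can choose $u_i \in N_G(v)$ with $f(u_i)$ not adjacent to $b_i$.

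Color each $u \in X$ by the largest $i$ for which $f(u)$ is not adjacent to $b_i$, or by $1$ if there is no such $i$. Then $u_i$ has color $i$, so $\{u_1,\ldots,u_d\}$ is a rainbow member of $\calF$. By Lemma~\ref{lemma:rainbow}, $\calB$ contains a set $R=\{w_1,\ldots,w_d\}$ in which $w_i$ has color $i$. Put $a_i=f(w_i)$ and $b=f(v_R)$. By the definition of the coloring, $a_j$ is adjacent to $b_i$ for $j<i$, and $a_i$ is not adjacent to $b_i$ for $i \geq 2$. Since $b$ is adjacent to every $a_i$ and $H$ has no loops,
\[ (a_1,a_1),\ (a_2,b_2),\ \ldots,\ (a_d,b_d),\ (b,b) \]
is a semi-ladder of length $d+1$, a contradiction.
\end{proof}

\subsection{Concrete Families}

The Kneser graph $K(m,r)$ has the $r$-subsets of $[m]$ as vertices, with disjoint sets adjacent.

\begin{corollary}\label{cor:app}
Each of the following problems, parameterized by the vertex cover number $k$, has a kernel with $O(k^{e})$ vertices and bit-size $O(k^{e} \cdot \log k)$.
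\begin{enumerate}
  \item $\OD$ for any field $\F$ and any $d \geq 3$, with $e=d-1$.
  \item $\HCol$ for $H=K(m,r)$, where $r \geq 1$ and $m>2r$, with $e=m-2r+1$.
  \item $\HCol$ for $H$ with no $K_{s,t}$ subgraph, where $s,t \geq 1$ and $s+t \geq 4$, with $e=s+t-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first problem is $\HCol$ for the orthogonality graph $H$ on the non-self-orthogonal vectors of $\F^d$. Represent each vector by itself. Every vector of $W_b$ is orthogonal to $b$, so a vertex lies in $W_b$ exactly when it is adjacent to $b$. Thus Theorem~\ref{thm:main} applies.

For the second item, consider a semi-ladder $(A_1,B_1),\ldots,(A_n,B_n)$ in $K(m,r)$ with $n \geq 2$. The set $B_i$ meets $A_i$ and avoids $A_1,\ldots,A_{i-1}$, so each $A_i$ has an element that lies in no earlier $A_j$. Hence $A_1 \cup \cdots \cup A_{n-1}$ has at least $r+n-2$ elements. It is disjoint from $B_n$, so $n \leq m-2r+2$. Apply Theorem~\ref{thm:ladder} with $d=m-2r+2$.

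For the third item, note that in a semi-ladder, for $j<i$, the pair $(a_j,b_i)$ is an edge while $(a_i,b_i)$ and $(a_j,b_j)$ are not. So the $a_i$ are distinct, and so are the $b_i$. If the length is $s+t$, then $a_1,\ldots,a_s$ and $b_{s+1},\ldots,b_{s+t}$ form a copy of $K_{s,t}$. Apply Theorem~\ref{thm:ladder} with $d=s+t-1$.
\end{proof}

\begin{remark}
The first item was proved for the reals in~\cite{HavivR24} and for finite fields in~\cite[Theorem~1.3]{BerkmanH25}. The second is~\cite[Theorem~6.3]{BerkmanH25}, obtained there by constructing a representation of $K(m,r)$ through a general position argument. The third gives the exponent $\Delta(H)$ of~\cite{JansenP19} for $(s,t)=(1,\Delta(H)+1)$ when $\Delta(H) \geq 2$, and the exponent $2$ for $(s,t)=(2,2)$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclude}

The algebraic kernel of~\cite{BerkmanH25} can be computed by a single Gaussian elimination modulo $2$, and the field of the representation plays no role beyond bounding the length of semi-ladders. We have not revisited the lower bounds of that paper, nor its combinatorial kernel, whose analysis is already elementary.

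Two questions remain. First, can the factor $\log k$ in the bit-size be removed? It arises from listing the members of $\calB$. Second, let $q$ be the largest size of an inclusion-minimal set of vertices of $H$ with no common neighbor. The combinatorial kernel of~\cite{BerkmanH25} has exponent $q$, and for $q \geq 3$, Theorem~\ref{thm:ladder} gives $q-1$ if $H$ has no semi-ladder of length $q+1$. For which other graphs is the exponent $q-1$ attainable? A conjectured answer for the list version of the problem is given in~\cite{PiecykPRW25}.

\end{document}
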